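# Astrometric Correlations of Gravitational Wave Backgrounds with Arbitrary Propagation Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic background of gravitational waves deflects the apparent positions of stars in a pattern that depends on the speed and polarization of the waves. For phase velocities $v$ below the speed of light, this pattern has previously been computed only numerically. It is shown here to have a distant-source limit, which is obtained in elementary closed form for all six polarizations, with error estimates. The derivation rests on identities that hold for every polarization content. In particular, the two astrometric correlation functions differ by $1-c^2/v^2$ times the pulsar timing correlation, up to a monopole and a dipole. The speed of gravity can therefore be found from a ratio of correlations without modelling the polarizations, and a graviton mass can be found without modelling the spectrum either. A phase-shifted correlation between redshift and deflection, characteristic of $v<c$, is also derived.

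## I. Introduction

General relativity requires gravitational waves (GWs) to travel at the speed of light. The neutron star merger GW170817 confirmed this near 100 Hz [1], but a modified dispersion relation could leave that band unaffected and still matter at nanohertz frequencies. There, a stochastic background is observed through the correlations it produces between pulsar redshifts [2] and between the astrometric deflections of stars [3]. Both depend on the polarization of the waves [4,5].

The astrometric effect of a non-luminal speed was studied by Mihaylov, Moore, Gair, Lasenby and Gilmore [6], who wrote the phase velocity as $v=1/(1-\epsilon)$ in units with $c=1$. For $\epsilon>0$ they found the correlation functions in closed form. For $\epsilon<0$ the response of a distant star diverges on a cone, and they integrated numerically at one stellar distance. Qin, Boddy and Kamionkowski [7] then obtained analytic power spectra for $\epsilon>0$. They also pointed out an obstacle to measuring the speed: different polarizations can be made to look alike by adjusting $v$.

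For $\epsilon<0$, later progress has concerned pulsar timing. The resonance on the cone [8] enhances the correlation at small angles [9] and is cut off by the pulsar distance [10,11]. Zhou and Li [12] reduced the finite-distance timing correlations of all polarizations to one-dimensional integrals. They also found their large-distance limit, stated for equal distances and away from the angle at which the two cones touch. For astrometry, the recent closed forms at finite distance [13] and for anisotropic backgrounds [14] assume luminal waves.

This article adds two main results.

1. The astrometric and redshift-astrometry correlations are found in closed form for $\epsilon<0$. Convergence is proved, with rates, for unequal distances and at every separation $0<\Theta<\pi$.
2. For either sign of $\epsilon$, the correlations obey identities whose form is independent of the polarizations. These give the speed explicitly, so that it can be separated from the polarization content.

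Section II fixes the notation. Section III presents the astrometric correlations, and Section IV relates them to pulsar timing and extracts the speed. Section V discusses the results. All derivations are given in the appendices.

## II. Theoretical background

In synchronous gauge, a plane wave arriving from the unit direction $\mathbf q$ is

$$h_{ij}=H_{ij}\exp[-i\omega(t+\mathbf q\cdot\mathbf x/v)].\tag{1}$$

Only the phase velocity enters the response. The cases called sub-luminal and super-luminal in [6] correspond to $v>1$ and $v<1$, respectively. Unless stated otherwise, $v\ne1$.

Consider a source in the direction $\mathbf n$ at distance $L$, and put $D=\omega L/v$, $\mu=\mathbf q\cdot\mathbf n$ and $H_{nm}=H_{ij}n^im^j$. The redshift and the deflection [3,6] can be written as

$$z=\tfrac v2H_{nn}f(\mu),\qquad \delta\mathbf n=-\tfrac12H_{nn}\,g(\mu)\,\mathbf q_\perp-\tfrac12\Big[1-\frac{2if(\mu)}{D}\Big](H\mathbf n)_\perp .\tag{2}$$

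Here $\perp$ denotes projection orthogonal to $\mathbf n$. The functions $f$ and $g$ contain the pulsar and star terms, and both have the form

$$F(\mu)=-i\int_0^D W(r)\,e^{ir(v-\mu)}\,dr,\tag{3}$$

with $W=1$ for $f$ and $W=1-r/D$ for $g$.

Two sources are placed at $\mathbf n=(0,0,1)$ and $\mathbf m=(\sin\Theta,0,\cos\Theta)$, at distances $D_1$ and $D_2$. The following abbreviations are used:

$$\nu=\mathbf q\cdot\mathbf m,\quad \chi=\cos\Theta,\quad \sigma=\sin\Theta,\quad S=\sin\tfrac\Theta2,\quad C=\cos\tfrac\Theta2,\quad s=\sqrt{|1-v^2|}.$$

The deflections are resolved along the joining arc, on $\mathbf e_x=(1,0,0)$ and $\mathbf e_\theta=(\chi,0,-\sigma)$, and across it, on $\mathbf e_y=\mathbf e_\phi=(0,1,0)$. Angle brackets denote the average over $\mathbf q$, summed over the polarization states present. In the normalization of [6],

$$\begin{aligned}\Gamma_{x\theta}&=4\pi\langle\delta n_x\,\delta m_\theta^*\rangle,&\Gamma_{y\phi}&=4\pi\langle\delta n_y\,\delta m_\phi^*\rangle,\\ \Gamma_{zz}&=4\pi\langle z(\mathbf n)z(\mathbf m)^*\rangle,&\Gamma_{z\theta}&=4\pi\langle z(\mathbf n)\,\delta m_\theta^*\rangle.\end{aligned}\tag{4}$$

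An isotropic background is an incoherent sum of states of helicity $\pm2$, $\pm1$ and $0$. Opposite helicities contribute equally to eq. (4), by reflection in the plane of $\mathbf n$ and $\mathbf m$. A general scalar state is $H=a_0\mathbb 1+a_2\mathbf q\mathbf q$ with complex amplitudes. The breathing mode has $(a_0,a_2)=(1,-1)$ and the longitudinal mode has $(0,\sqrt2)$.

The polarization sums $K(\mu,\nu)=\sum H_{nn}H_{mm}^*$ are

$$\begin{aligned}K^{+,\times}&=2(\chi-\mu\nu)^2-(1-\mu^2)(1-\nu^2),&K^{S}&=(1-\mu^2)(1-\nu^2),\\K^{X,Y}&=4\mu\nu(\chi-\mu\nu),&K^{L}&=2\mu^2\nu^2.\end{aligned}\tag{5}$$

Their values at $\mathbf m=\mathbf n$ are written $N(\mu)=\sum|H_{nn}|^2$.

## III. Non-luminal astrometric correlation functions

For $v<1$, the distant-source response has a pole on the cone $\mu=v$. The correlations nevertheless converge. Let $D_1,D_2\to\infty$ at a fixed ratio and at fixed $0<\Theta<\pi$, and put $D=\min(D_1,D_2)$. Appendix A shows that

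$$\Gamma_{ab}(\Theta;D_1,D_2)=\Gamma_{ab}(\Theta)+\begin{cases}O(D^{-1}),&ab=x\theta,\ y\phi,\\O(D^{-1/2}),&ab=zz,\ z\theta.\end{cases}\tag{6}$$

The limits do not depend on the distance ratio. For $v>1$ all four errors are $O(D^{-1})$.

Write the timing limit as $\Gamma_{zz}=\pi v^2Z$. Then, for **any** isotropic polarization content,

$$\Gamma_{x\theta}=\pi\Big[(b-v^2Z)\tan^2\tfrac\Theta2+b-c_0-2v(1-\chi)\operatorname{Re}A\Big],\tag{7a}$$

$$\boxed{\ \Gamma_{x\theta}-\Gamma_{y\phi}=(1-v^{-2})\,\Gamma_{zz}-\pi(c_0+c_1\cos\Theta).\ }\tag{7b}$$

These relations are proved in Appendix B. The constants are independent of $\Theta$. With $\zeta=H_{nn}/(v+i0-\mu)$, they are defined by

$$\begin{gathered}B=\langle\zeta H_{nn}^*\rangle,\qquad A=\tfrac32B-\tfrac12\langle\zeta\operatorname{tr}H^*\rangle,\qquad\kappa=\tfrac12\langle\zeta\,\mathbf q_\perp\!\cdot(H\mathbf n)^*\rangle,\\ w=\langle|H_{nn}|^2\rangle,\qquad w'=\tfrac12\langle|(H\mathbf n)_\perp|^2\rangle,\\ b=v\operatorname{Re}B,\qquad c_0=w-w'+2\operatorname{Re}\kappa,\qquad c_1=w'+6\operatorname{Re}\kappa.\end{gathered}\tag{8}$$

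Two elementary functions suffice to evaluate everything. The first is

$$\Lambda=\begin{cases}\lambda,&v>1,\\ \lambda-i\pi/2,&v<1,\end{cases}\qquad\lambda=\frac12\ln\left|\frac{1+v}{1-v}\right|,\tag{9}$$

and the second is

$$M=\frac1S\times\begin{cases}\operatorname{arsinh}(S/s)\big/\sqrt{S^2+s^2},&v>1,\\ \arccos(S/s)\big/\sqrt{s^2-S^2},&v<1,\ S<s,\\ \operatorname{arcosh}(S/s)\big/\sqrt{S^2-s^2},&v<1,\ S>s.\end{cases}\tag{10}$$

The resonant cones of the two sources touch at $S=s$. The last two branches join analytically there, with $M=1/s^2$.

The following subsections list $Z$ and the constants, as evaluated in Appendix C. For $v>1$, eqs. (7) then reproduce the eight astrometric functions of [6], once a factor $1/S$ is restored in the last term of their tensorial $\Gamma_{y\phi}$. For $v<1$ they give the limits of the curves computed there numerically.

### A. Tensorial polarizations

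For the $+$ and $\times$ modes,

$$\begin{aligned}Z&=\big[2(\chi-v^2)^2-(1-v^2)^2\big]M-2v\big[1-3\chi+v^2(1+\chi)\big]\lambda+v^2(1+2\chi)-\tfrac53\chi,\\B&=(1-v^2)^2\Lambda-v^3+\tfrac53v,\qquad A=\tfrac32B,\qquad c_0=\tfrac23-b,\qquad c_1=3c_0.\end{aligned}\tag{11}$$

The correlation functions are therefore

$$\begin{aligned}\Gamma^{+,\times}_{x\theta}&=\pi\Big[(b-v^2Z)\tan^2\tfrac\Theta2+(3\chi-1)b-\tfrac23\Big],\\ \Gamma^{+,\times}_{y\phi}&=\Gamma^{+,\times}_{x\theta}+\pi\Big[(1-v^2)Z+\big(\tfrac23-b\big)(1+3\chi)\Big].\end{aligned}\tag{12}$$

As $v\to1$ from either side, $b\to\frac23$ and $Z\to\frac43-\frac23S^2+8S^2\ln S$. Both functions then tend to the curve of general relativity [3,4], namely $\frac{2\pi}3(1-7S^2)-8\pi S^4\ln S/C^2$.

### B. Scalar transverse polarization

For the breathing mode, $B$ is the same as in eq. (11), and

$$\begin{aligned}Z&=(1-v^2)^2M+2v(1-v^2)(1+\chi)\lambda+v^2(1+2\chi)-\tfrac53\chi,\\A&=-\tfrac12(1-v^2)\big[(3v^2-1)\Lambda-3v\big],\qquad c_0=1-b,\qquad c_1=\tfrac53-3b.\end{aligned}\tag{13}$$

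The luminal limit is the known dipole, $\Gamma_{x\theta}=\pi\chi/3$ and $\Gamma_{y\phi}=\pi/3$.

### C. Vectorial polarizations

For the $X$ and $Y$ modes,

$$\begin{aligned}Z&=4v^2(\chi-v^2)M+8v\big[v^2(1+\chi)-\chi\big]\lambda-4v^2(1+2\chi)+\tfrac83\chi,\\B&=4v^2(1-v^2)\Lambda+4v^3-\tfrac83v,\qquad A=\tfrac32B,\qquad c_0=\tfrac23-b+\frac{b}{2v^2},\qquad c_1=3c_0.\end{aligned}\tag{14}$$

### D. Scalar longitudinal polarization

For the $L$ mode,

$$\begin{aligned}Z&=2v^4M-4v^3(1+\chi)\lambda+2v^2(1+2\chi)+\tfrac23\chi,\\B&=2v^4\Lambda-2v^3-\tfrac23v,\qquad A=v^2\big[(3v^2-1)\Lambda-3v\big],\\c_0&=2v^2\big[(1-v^2)(v\lambda-1)+\tfrac13\big],\qquad c_1=3c_0-\tfrac23.\end{aligned}\tag{15}$$

Coherent mixtures of the two scalar modes are covered by eq. (C2).

### E. Close pairs of stars

For $v<1$, the limit $\Gamma_{x\theta}$ stays finite as $\Theta\to0$, whereas $\Gamma_{y\phi}\simeq\pi^2sN(v)/\Theta$. The finite distance cuts off this growth. Let $D\to\infty$ with $D\Theta$ and $D_2/D_1$ fixed. In terms of Bessel functions $J_k$ (Appendix A.III),

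$$\left.\begin{matrix}\Gamma_{x\theta}\\\Gamma_{y\phi}\end{matrix}\right\}=\frac{\pi^2s^2N(v)}2\int_0^{D}\Big(1-\frac r{D_1}\Big)\Big(1-\frac r{D_2}\Big)\big[J_0(rs\Theta)\mp J_2(rs\Theta)\big]\,dr+o(D).\tag{16}$$

The shape of this peak is the same for every polarization. Setting $\Theta=0$ and $D_1=D_2$ gives the leading variance of either deflection component of one star, $\pi^2s^2N(v)D/6$. This is the astrometric counterpart of the linear growth found for pulsars in [10–12].

## IV. Connection to pulsar timing and the speed of gravity

### A. Redshift correlations

The timing limits $\pi v^2Z$ were found in [6] for $v>1$ and in [12] for $v<1$. Equation (6) extends the latter result to unequal distances and to touching cones.

The leading correction for $v<1$ can also be given. Put

$$\theta_c=\arccos v,\qquad\mu_\pm=\cos(\theta_c\pm\Theta),\qquad y_\pm=\sin(\theta_c\pm\Theta)/s,$$

and suppose that neither $y_\pm$ equals $0$, $D_2/D_1$ or $D_1/D_2$. Then

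$$\begin{gathered}\Gamma_{zz}(\Theta;D_1,D_2)=\pi v^2Z+\mathcal E(D_1,D_2)+\mathcal E(D_2,D_1)^*+O(D^{-1}),\\ \mathcal E(D_1,D_2)=-\pi v^2\sqrt{\frac{\pi}{2D_1s\sigma}}\sum_{0<y_\pm<D_2/D_1}\frac{K(\mu_\pm,v)}{|v-\mu_\pm|}\,e^{iD_1(v-\mu_\pm)\pm i\pi/4}.\end{gathered}\tag{17}$$

The exponent $1/2$ in eq. (6) is therefore sharp for $\Gamma_{zz}$. Oscillations that persist to large distance were seen numerically in [11]. Equation (17) shows that, at equal distances, the slowly decaying ones occupy the ranges $\Theta<\theta_c$ and $\pi-2\theta_c<\Theta<\pi-\theta_c$.

### B. Redshift-astrometry correlations

For any polarization content, Appendix B gives

$$\Gamma_{z\theta}=\pi\Big[(v^2Z-b)\tan\tfrac\Theta2+vA^*\sin\Theta+iv\operatorname{Im}B\,\cot\tfrac\Theta2\Big].\tag{18}$$

Here $\operatorname{Im}B=0$ for $v>1$, and $\operatorname{Im}B=-\pi N(v)/2$ for $v<1$. An imaginary term proportional to $\cot(\Theta/2)$ can therefore be produced only by waves with $v<1$. Since $N(v)\ge0$ there, different components cannot cancel it. For tensorial or vectorial waves with $v<1$,

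$$\operatorname{Im}\Gamma_{z\theta}=-\frac{\pi^2}4\,vN(v)\,(3\cos\Theta-1)\cot\tfrac\Theta2.\tag{19}$$

In general relativity, timing residuals and deflections are a quarter of a cycle out of phase [15]. Equation (19) describes an additional correlation between them at equal times.

### C. The propagation speed

Projecting eq. (7b) on a Legendre polynomial removes both polarization-dependent constants. For every $\ell\ge2$,

$$\boxed{\ \epsilon(2-\epsilon)=1-\frac1{v^2}=\frac{\int_{-1}^1(\Gamma_{x\theta}-\Gamma_{y\phi})P_\ell\,d\chi}{\int_{-1}^1\Gamma_{zz}P_\ell\,d\chi}.\ }\tag{20}$$

Appendix D proves that the denominator is strictly positive, with one exception. This is a background made entirely of the scalar state $H\propto\mathbb 1-\mathbf q\mathbf q/v^2$, whose redshift has only a monopole and a dipole [7]. If several speeds are present, the ratio is an average of $1-v^{-2}$ with non-negative weights.

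The same relation constrains the angular power spectra. Let $\Delta_\ell=C^E_\ell-C^B_\ell$, with orthonormal scalar and vector harmonics. For $\ell\ge2$,

$$\ell\Delta_\ell-(\ell+2)\Delta_{\ell+1}=(\ell+1)(1-v^{-2})\big(C^{zz}_\ell-C^{zz}_{\ell+1}\big).\tag{21}$$

The speed can also be found without pulsars. By eq. (7a), the combination $(1+\chi)\Gamma_{x\theta}+(1-\chi)\Gamma_{zz}$ is a polynomial of degree at most two in $\chi$. Eliminating $\Gamma_{zz}$ from eq. (7b) gives, for $\ell\ge3$,

$$\int_{-1}^1(1-\chi)(\Gamma_{y\phi}-\Gamma_{x\theta})P_\ell\,d\chi=(1-v^{-2})\int_{-1}^1(1+\chi)\Gamma_{x\theta}P_\ell\,d\chi.\tag{22}$$

With the same exception, the integral on the right is non-zero for infinitely many $\ell$.

For a massive graviton, the narrow-band assumption of [6,7] can be dropped. At each frequency $1-v^{-2}=\omega_g^2/\omega^2$, where $\omega_g=m_gc^2/\hbar$. The factor $\omega^{-2}$ converts redshifts into timing residuals $\mathcal R$, defined by $\partial_t\mathcal R=z$. Integrating eq. (7b) over any spectrum for which the covariances exist gives the ensemble means

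$$\overline{\delta n_x(t)\,\delta m_\theta(t')}-\overline{\delta n_y(t)\,\delta m_\phi(t')}=\omega_g^2\;\overline{\mathcal R(\mathbf n,t)\,\mathcal R(\mathbf m,t')}+\alpha_0+\alpha_1\cos\Theta,\tag{23}$$

where $\alpha_0$ and $\alpha_1$ depend only on $t-t'$. Projection on $P_\ell$ with $\ell\ge2$ thus gives $m_g^2$, independently of both the spectrum and the polarizations.

Finally, suppose that finitely many non-luminal speeds are present. Appendix E shows that either $\Gamma_{x\theta}$ or $\Gamma_{zz}$, known exactly on any interval of $\Theta$, determines three quantities at every speed: the tensorial power, the vectorial power, and the scalar combination $\sum|a_0+a_2v^2|^2$. The resemblances between these sectors noted in [7] are therefore never exact.

## V. Discussion and conclusions

Equations (7)–(15) and (18) give the astrometric and mixed correlations of an isotropic background on both sides of the speed of light. All of them follow from the timing curve and a few constants. The splitting between $\Gamma_{x\theta}$ and $\Gamma_{y\phi}$, noticed in [6] for $\epsilon\neq0$, is the timing curve multiplied by $\epsilon(2-\epsilon)$, apart from a monopole and a dipole.

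Isotropy can be relaxed. Averaging a correlation over all orientations of a pair is equivalent to averaging the background over rotations, as is familiar in pulsar timing [16]. Equations (20)–(23) therefore also hold for the pair-averaged correlations of any background of mutually uncorrelated plane waves.

The results have two limitations. First, they concern ensemble means, so a measurement will be subject to noise and to cosmic variance [17]; no sensitivity forecast has been attempted. Second, the error estimates are not uniform as $v\to1$, and the distant-source formulae should not be assumed accurate when $D|1-v|\lesssim1$.

## Appendix A: The distant-source limit

The line-of-sight representation used here also appears in [7,11,13]. The polarization sums are polynomials in $\mathbf q$. Each correlation is therefore a finite sum of terms $\langle p\rangle$, $\langle pF_1\rangle$, $\langle pF_2^*\rangle$ and $\langle pF_1F_2^*\rangle$, some multiplied by inverse distances. Here $p$ is a polynomial, and $F_1(\mu)$ and $F_2(\nu)$ have the form (3).

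Integration by parts gives

$$(v-\mu)f=1-e^{iD(v-\mu)},\qquad(v-\mu)g=1-if/D.\tag{A1}$$

For smooth $p$ it also gives

$$\langle p\,e^{-i\mathbf q\cdot\mathbf X}\rangle=\sum_\pm\frac{\pm p(\mp\hat{\mathbf X})\,e^{\pm iX}}{2iX}+O(X^{-2}).\tag{A2}$$

### I. Phase velocity above the speed of light

For $v>1$, the function $1/(v-\mu)$ is smooth. By eqs. (A1) and (A2), every term containing a distance is $O(D^{-1})$, because $|D_1\mathbf n-D_2\mathbf m|\ge2SD$. Combining denominators with a Feynman parameter gives

$$\Big\langle\frac1{(v-\mu)(v-\nu)}\Big\rangle=\int_0^1\frac{d\tau}{v^2-C^2-S^2\tau^2}=M.$$

### II. Phase velocity below the speed of light

*One factor.* Since $\langle e^{-ir\mu}\rangle=\sin r/r$, for either weight

$$\langle F\rangle=-i\int_0^DW(r)\,e^{ivr}\,\frac{\sin r}r\,dr=\Lambda+O(D^{-1}).$$

For general $p$, average over the azimuth about $\mathbf n$ and divide the resulting polynomial by $v-\mu$. Equations (A1) and (A2) then give, first for $f$ and then for $g$,

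$$\langle pF\rangle=\Big\langle\frac p{v+i0-\mu}\Big\rangle+O(D^{-1}).\tag{A3}$$

*Two factors, with $p=1$.* Let $r$ and $r'$ be the positions along the two rays. Put $R=|r\mathbf n-r'\mathbf m|$ and $u=(r-r')/R$. Since $R^2=C^2(r-r')^2+S^2(r+r')^2$,

$$\begin{aligned}\langle F_1F_2^*\rangle&=\int_0^{D_1}\!\!\int_0^{D_2}W_1W_2\,e^{iv(r-r')}\frac{\sin R}R\,dr'\,dr\\&=\frac1{2S}\int_{-1}^1\frac{du}{\sqrt{1-C^2u^2}}\int_0^{R_{\max}(u)}W_1W_2\,e^{ivuR}\sin R\,dR.\end{aligned}\tag{A4}$$

The inner integrand oscillates with frequencies $vu\pm1$, whose moduli are at least $1-v$. At fixed $u$, the first two derivatives of $W_1W_2$ are $O(D^{-1})$ and $O(D^{-2})$, and $R_{\max}=O(D)$. Two integrations by parts therefore leave the leading endpoint terms and an error $O(D^{-1})$.

With $\tau=Su/\sqrt{1-C^2u^2}$, the endpoint $R=0$ contributes

$$\frac1S\int_0^1\frac{du}{(1-v^2u^2)\sqrt{1-C^2u^2}}=\int_0^1\frac{d\tau}{S^2+(s^2-S^2)\tau^2}=M.\tag{A5}$$

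The second integral is analytic at $S=s$.

The upper endpoint runs along the edges $r=D_1$ and $r'=D_2$. On the first edge, put

$$r'=D_1y,\qquad\varrho=|\mathbf n-y\mathbf m|,\qquad\psi_\pm=v(1-y)\pm\varrho.$$

The outer measure in eq. (A4) becomes $dy/\varrho^2$, and this edge contributes

$$-\frac{W_1(D_1)}2\sum_\pm\pm\int_0^{D_2/D_1}\frac{W_2\,e^{iD_1\psi_\pm}}{\varrho\,\psi_\pm}\,dy.\tag{A6}$$

For $F_1=g$ this vanishes, because $W_1(D_1)=0$. For $F_1=f$, note that $|\psi_\pm|\ge(1-v)\varrho$ and $\psi_\pm''=\pm\sigma^2/\varrho^3$. Van der Corput's lemma [18] states that, if $|\psi''|\ge\gamma>0$ on an interval, then

$$\Big|\int\varphi\,e^{iD\psi}\Big|\le\frac8{\sqrt{\gamma D}}\Big(\sup|\varphi|+\int|\varphi'|\Big).$$

Hence eq. (A6) is $O(D^{-1/2})$. The other edge follows by exchanging the sources and conjugating.

*Two factors, with general $p$.* The part of $p$ that is odd in $q_y$ integrates to zero. On the sphere, the even part is a polynomial in $\mu$ and $\nu$, so it can be written as

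$$p=p_*+(v-\mu)p_1+(v-\nu)p_2,\qquad p_*\ \text{constant}.\tag{A7}$$

Now apply eq. (A1). When $F_1=f$, the only new type of term is $-\langle p_1e^{iD_1(v-\mu)}F_2^*\rangle$. By eqs. (3) and (A2), it equals

$$-\frac12\sum_\pm\pm\int_0^{D_2/D_1}\frac{W_2\,p_1(\mathbf q_\pm)\,e^{iD_1\psi_\pm}}\varrho\,dy+O(D^{-1}),\qquad\mathbf q_\pm=\mp\frac{\mathbf n-y\mathbf m}\varrho.\tag{A8}$$

This is again $O(D^{-1/2})$. When $F_1=g$, the new term is instead $-i\langle p_1f_1F_2^*\rangle/D_1$. If the pairs $ff$, $fg$ and $gg$ are treated in that order, this average is already known to be bounded. Thus

$$\langle pF_1F_2^*\rangle\to[p]\equiv p_*M+\Big\langle\frac{p_1}{v-i0-\nu}\Big\rangle+\Big\langle\frac{p_2}{v+i0-\mu}\Big\rangle.\tag{A9}$$

The error is $O(D^{-1})$ for $gg$ and $O(D^{-1/2})$ otherwise. The terms $f/D$ in eq. (2) consequently contribute $O(D^{-1})$, which proves eq. (6).

Being a limit, $[p]$ is independent of the decomposition (A7). It defines the average of $p/[(v+i0-\mu)(v-i0-\nu)]$, and eq. (A9) shows that factors of $v-\mu$ and $v-\nu$ may be cancelled in the usual way.

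To obtain eq. (17), add $p_*$ times eq. (A6) to eq. (A8), and use

$$\psi_\pm'=\mathbf q_\pm\cdot\mathbf m-v,\qquad\psi_\pm=v-\mathbf q_\pm\cdot\mathbf n+y\psi_\pm'.$$

The stationary points are $y=y_\pm$. At these points $\varrho=\sigma/s$ and $\psi_\pm=v-\mu_\pm$, so the combined numerator $p_*+\psi_\pm p_1$ equals $p(\mathbf q_\pm)$. The stationary-phase factor is $\sqrt{2\pi\varrho^3/(D_1\sigma^2)}\,e^{\pm i\pi/4}$, and the non-stationary endpoints contribute $O(D^{-1})$. Taking $p=K$ gives eq. (17).

### III. Small separations

Put $\Theta=\xi/D$ and $\mu=v-t/D$, and let $\varphi$ be the azimuth about $\mathbf n$. Then $t'=D(v-\nu)$ satisfies $|t'-t|\le\xi$ and tends to $t-\xi s\cos\varphi$. The scaled responses $F_1/D$ and $F_2/D$ are fixed functions of $t$ and $t'$, each $O\big(1/(1+|t|)\big)$. Dominated convergence and Plancherel's theorem give

$$\langle pF_1F_2^*\rangle=\frac12\int_0^{2\pi}d\varphi\;p\big|_{\mu=v,\,\Theta=0}\int_0^DW_1W_2\,e^{irs\Theta\cos\varphi}\,dr+o(D).$$

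For $\Gamma_{x\theta}$ and $\Gamma_{y\phi}$, the weights are $\pi N(v)s^2\cos^2\varphi$ and $\pi N(v)s^2\sin^2\varphi$. The remaining terms from eq. (2) are $O(\ln D)$, since $|f|\le D_i$ and $\langle|g|\rangle=O(\ln D)$. The azimuthal integral gives eq. (16).

## Appendix B: Relations between the correlation functions

By Appendix A, the limits may be computed from $2z=v\zeta$ and $2\delta\mathbf n=-\zeta\mathbf q_\perp-(H\mathbf n)_\perp$, together with $(v-\mu)\zeta=H_{nn}$. These combine into

$$2(z\mathbf n-\delta\mathbf n)=\zeta\mathbf q+H\mathbf n.\tag{B1}$$

Let $z'$ and $\zeta'$ refer to the source at $\mathbf m$. Contracting eq. (B1) with $\mathbf m$, and its counterpart with $\mathbf n$, gives

$$2[(1-\chi)z+\sigma\,\delta n_x]=(v-\nu)\zeta-H_{nm},\tag{B2a}$$

$$2[(1-\chi)z'-\sigma\,\delta m_\theta]=(v-\mu)\zeta'-H_{nm}.\tag{B2b}$$

Isotropy implies $\langle H_{ij}H_{kl}^*\rangle=(w-2w')\delta_{ij}\delta_{kl}+w'(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. Averages containing a single $\zeta$ are invariant under rotations about $\mathbf n$. Also, $\langle\mu\zeta H_{nn}^*\rangle=vB-w$. The definitions (8) therefore give

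$$\begin{gathered}\langle H_{nn}H_{mm}^*\rangle=w-2w'\sigma^2,\quad\langle|H_{nm}|^2\rangle=w\chi^2+w'\sigma^2,\quad\langle H\mathbf n\cdot(H\mathbf m)^*\rangle=(w+2w')\chi,\\ \langle\zeta H_{nm}^*\rangle=B\chi,\qquad\langle\zeta H_{mm}^*\rangle=B-A\sigma^2,\\ \langle\nu\zeta H_{nm}^*\rangle=(vB-w)\chi^2+\kappa\sigma^2,\qquad\langle\zeta H_{qm}^*\rangle=(vB-w+2\kappa)\chi.\end{gathered}\tag{B3}$$

Write $G_{ab}=\Gamma_{ab}/\pi$. A half-turn about the bisector exchanges $\mathbf n$ with $\mathbf m$ and sends $\mathbf e_x$ to $-\mathbf e_\theta$. Hence $4\langle\delta n_xz'^*\rangle=-G_{z\theta}^*$, and eq. (B3) also holds with the sources exchanged.

Three products are now averaged. The product of $2z$ with the conjugate of eq. (B2b) gives

$$(1-\chi)G_{zz}-\sigma G_{z\theta}=v(B^*-A^*\sigma^2-B\chi).\tag{B4}$$

The product of eq. (B2a) with the conjugate of eq. (B2b) gives

$$(1-\chi)^2G_{zz}-2\sigma(1-\chi)\operatorname{Re}G_{z\theta}-\sigma^2G_{x\theta}=c_0\sigma^2-2b\chi(1-\chi).\tag{B5}$$

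The scalar product of eq. (B1) with the conjugate of its counterpart at $\mathbf m$ gives

$$G_{y\phi}+\chi G_{x\theta}+\chi G_{zz}+2\sigma\operatorname{Re}G_{z\theta}=v^{-2}G_{zz}+(2b+c_1-c_0)\chi.\tag{B6}$$

Equation (B4) is equivalent to eq. (18). Its real part is

$$\sigma\operatorname{Re}G_{z\theta}=(1-\chi)(G_{zz}-b)+v\sigma^2\operatorname{Re}A.$$

Substituting this in eq. (B5) gives eq. (7a). These two results imply

$$(1+\chi)G_{x\theta}+2\sigma\operatorname{Re}G_{z\theta}=(1-\chi)G_{zz}+2b\chi-(1+\chi)c_0.$$

Subtracting this from eq. (B6) gives eq. (7b).

## Appendix C: Evaluation for each polarization

The one-pole averages follow by polynomial division from

$$\Big\langle\frac1{v+i0-\mu}\Big\rangle=\Lambda,\qquad\Big\langle\frac\nu{v+i0-\mu}\Big\rangle=\chi(v\Lambda-1).$$

Equation (A9), which also holds for $v>1$, then gives

$$\begin{gathered}{}[1]=M,\qquad[\mu\nu]=v^2M-2v\lambda+1,\qquad[\mu^2+\nu^2]=2v^2M-2v(1+\chi)\lambda+2\chi,\\ {}[\mu^2\nu^2]=v^4M-2v^3(1+\chi)\lambda+v^2(1+2\chi)+\tfrac13\chi.\end{gathered}\tag{C1}$$

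The four functions $Z=[K]$ follow from eq. (5).

The tensorial and vectorial modes have $N=(1-\mu^2)^2$ and $N=4\mu^2(1-\mu^2)$, respectively. Division by $v-\mu$ gives the quoted values of $B$. Both sectors are traceless with $w=\frac8{15}$, so $A=\frac32B$ and $w'=\frac34w=\frac25$.

The vector $(H\mathbf n)_\perp$ is half the gradient of $H_{nn}$ on the sphere. Hence

$$\kappa=\frac1{16}\int_{-1}^1\frac{(1-\mu^2)N'(\mu)}{v+i0-\mu}\,d\mu.$$

For tensors the numerator is $-4\mu N$, which gives $\kappa=\frac4{15}-\frac12vB$. For vectors it is $-4\mu N+2N/\mu$, which adds $B/(4v)$ to this expression.

A scalar state has $H_{nn}=a_0+a_2\mu^2$, $\operatorname{tr}H=3a_0+a_2$ and $(H\mathbf n)_\perp=a_2\mu\,\mathbf q_\perp$. Thus $w=|a_0|^2+\frac23\operatorname{Re}(a_0a_2^*)+\frac15|a_2|^2$ and $w'=\frac1{15}|a_2|^2$. Put $h=a_0+a_2v^2$. The moments $Y_k=\langle\mu^k\zeta\rangle$ are

$$Y_0=h\Lambda-a_2v,\quad Y_1=h(v\Lambda-1)-\tfrac13a_2,\quad Y_2=vY_1,\quad Y_3=vY_2-\tfrac13a_0-\tfrac15a_2.$$

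Since $B=a_0^*Y_0+a_2^*Y_2$, $2A=a_2^*(3Y_2-Y_0)$ and $2\kappa=a_2^*(Y_1-Y_3)$, it follows that

$$\begin{aligned}Z&=|h|^2M-2\operatorname{Re}\big\{ha_2^*[v(1+\chi)\Lambda-\chi]\big\}+|a_2|^2\big(v^2+\tfrac13\chi\big),\\B&=|h|^2\Lambda-va_2h^*-va_2^*\big(a_0+\tfrac13a_2\big),\qquad A=\tfrac12ha_2^*\big[(3v^2-1)\Lambda-3v\big],\\c_0&=|a_0|^2+\tfrac23\operatorname{Re}(a_0a_2^*)+U,\qquad c_1=3U-\tfrac13|a_2|^2,\end{aligned}\tag{C2}$$

where $U=\operatorname{Re}\{ha_2^*[(1-v^2)(v\Lambda-1)+\frac13]\}$. Equations (13) and (15) are special cases.

## Appendix D: Angular power spectra

### I. Positivity of the redshift spectrum

At equal finite distances, $C^{zz}_\ell=2\pi\int\Gamma_{zz}P_\ell\,d\chi$ is a positive multiple of $\sum|z_{\ell m}|^2$. Here $z_{\ell m}$ are the multipoles produced by a wave along the polar axis, and the sum runs over $m$ and the states present.

The limit $D\to\infty$ may be taken under the $\chi$ integral. For $v>1$ the integrand is bounded. For $v<1$ it is $O(1/S)$ uniformly in $D$, for the following reasons:

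- With $p=K$, the coefficients in eq. (A7) are bounded in $\Theta$, and so are the one-factor terms.
- The inner integral in eq. (A4) is bounded.
- The term leading to eq. (A8) is bounded by a multiple of $\int_0^Ddr'/[S(D+r')]$.

For helicity $\pm k$, write $H_{nn}=(1-\mu^2)^{k/2}h_k(\mu)e^{\pm ik\varphi}$, where $h_2\propto1$, $h_1\propto\mu$ and $h_0=a_0+a_2\mu^2$. The polynomial $\Pi=d^kP_\ell/d\mu^k$ is orthogonal to all polynomials of lower degree with the weight $\varpi=(1-\mu^2)^k$. For $\ell\ge2$, the quotient $[h_k(\mu)-h_k(v)]/(v-\mu)$ is such a polynomial. The limiting multipole is therefore a non-zero multiple of

$$h_k(v)\,I,\qquad I=\int_{-1}^1\frac{\varpi\,\Pi}{v+i0-\mu}\,d\mu.$$

The integral $I$ never vanishes:

- If $v>1$, orthogonality gives $\Pi(v)I=\int\varpi\Pi^2/(v-\mu)>0$.
- If $v<1$ and $\Pi(v)\ne0$, then $\operatorname{Im}I=-\pi\varpi(v)\Pi(v)\neq0$.
- If $\Pi=(\mu-v)\Pi_1$, orthogonality gives $\Pi_1(v)I=-\int\varpi\Pi_1^2\ne0$.

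Thus $C^{zz}_\ell>0$ for all $\ell\ge2$, unless every state present is a scalar with $a_0+a_2v^2=0$.

The integral on the right of eq. (22) equals $-\int(1-\chi)\Gamma_{zz}P_\ell\,d\chi$. If it vanished for all large $\ell$, then $(1-\chi)\Gamma_{zz}$ would be a polynomial. That polynomial vanishes at $\chi=1$, because $\Gamma_{zz}=O(1/S)$. Then $\Gamma_{zz}$ would also be a polynomial, contradicting the positivity just proved.

### II. The relation between spectra

Differentiating the addition theorem for spherical harmonics gives

$$\Gamma_{y\phi}-\Gamma_{x\theta}=\sum_\ell\frac{2\ell+1}{4\pi}\Delta_\ell T_\ell,\qquad T_\ell=\frac{(1+\chi)P_\ell'}{\ell(\ell+1)}-P_\ell.$$

The $T_\ell$ are the orthogonal Wigner functions $d^\ell_{1,-1}$, so $\Delta_\ell=2\pi\int(\Gamma_{y\phi}-\Gamma_{x\theta})T_\ell\,d\chi$. The identity $(1+\chi)(P_{\ell+1}'-P_\ell')=(\ell+1)(P_{\ell+1}+P_\ell)$ gives

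$$(\ell+2)T_{\ell+1}-\ell T_\ell=(\ell+1)(P_\ell-P_{\ell+1}).$$

Integrating eq. (7b) against this proves eq. (21).

## Appendix E: Backgrounds with several speeds

Suppose that two backgrounds have the same $\Gamma_{zz}$, or the same $\Gamma_{x\theta}$, on an interval. By eqs. (7a), (11), (14) and (C2), the sum $\sum_iv_i^2Q_iM(v_i)$ is then a rational function of $S$, where

$$Q_i=t_i\big[2(\chi-v_i^2)^2-(1-v_i^2)^2\big]+4u_iv_i^2(\chi-v_i^2)+r_i.$$

Here $t_i$, $u_i$ and $r_i$ are the differences in the tensorial, vectorial and scalar quantities at speed $v_i$.

Continue eq. (10) to complex $S$. For $v_i>1$, the function $SM$ is analytic apart from cuts running outward from $\pm is_i$ along the imaginary axis. For $v_i<1$, its only cut is $(-\infty,-s_i]$. Each cut ends at an inverse square-root branch point.

If some $Q_i$ is not identically zero, choose one with the smallest $s_i$. All the other terms are meromorphic at its branch point, so the sum cannot be rational. Hence every $Q_i$ vanishes identically. Its coefficients of $\chi^2$, $\chi$ and $1$ then give $t_i=u_i=r_i=0$ in turn.
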